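\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\MPS}{Matou\v{s}ek, P\v{r}\'{\i}v\v{e}tiv\'{y} and \v{S}kovro\v{n}}

\title{Which sorted projections determine any $n$ points in $\R^k$,\\ and how stably?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Project a multiset of $n$ points of $\R^k$ on $m$ directions and sort each of
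the $m$ lists of numbers.  Almost every choice of $O(k\log n\,\log\log n)$
directions is known to lose no information.  The proof gives no simple list of
directions, no guarantee for directions of polylogarithmic precision, and no
bound on the distortion.  Lester and S{\o}rensen asked for a simple explicit
list of $O(k\polylog n)$ directions, and asked how large the distortion is when
so few are used.  Let $\lambda_j=p_j2^{j^2}$, where $p_j$ is the $j$-th odd
prime.  We show that the first $O(k^2\log^2n)$ of the directions
$(1,\lambda_j,\dots,\lambda_j^{k-1})$ determine every multiset of $n$ points,
with distortion $2^{O((k\log n)^5)}$.  Other powers of two give explicit lists
of $O(k\log^2n)$ directions for all $k$ and $n$.  In each fixed dimension,
$O(\log^{1+\varepsilon}n)$ explicit directions, or $O(\log n\,\log\log n)$
suitably random ones, suffice, with integer coordinates of $\polylog n$ bits
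and with distortion $2^{\polylog n}$.  At least of order $\log n$ directions
are needed, and with polylogarithmically many directions at least of order
$\log n$ bits.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{The problem}

Let $k\ge2$ and $n\ge2$, and let $D=(d_1,\dots,d_m)$ be a list of nonzero
vectors of $\R^k$, called \emph{directions}.  For a multiset $X$ of $n$ points,
write $\pi_jX$ for the multiset of the numbers $d_j\cdot x$ with $x\in X$, and put
\[
  \Phi_D(X):=(\sort\pi_1X,\dots,\sort\pi_mX)\in\R^{mn}.
\]
Following \cite{LS26}, $D$ \emph{separates} multisets of size $n$ when $\Phi_D$
is injective.  The distance between two multisets is
\[
  \dist(X,Y):=\min_{\phi}\Bigl(\sum_{x\in X}\norm{x-\phi(x)}_2^2\Bigr)^{1/2},
\]
the minimum being over bijections $\phi:X\to Y$.  The \emph{distortion} of
$\Phi_D$ is the supremum of $\norm{\Phi_D(X)-\Phi_D(Y)}_2/\dist(X,Y)$ over
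$X\ne Y$, divided by its infimum.  Finite distortion implies separation.  The
map is studied in two fields.

\emph{Sorting-based embeddings.}  It turns an unordered collection of vectors
into a single vector for use in machine learning \cite{BHS,DWTLB}.  There one
wants few directions, for speed, and small distortion, so that nearby outputs
come from nearby inputs.

\emph{Discrete tomography.}  For $k=2$ the projections are discrete X-rays
\cite{MPS}.  The classical setting allows only lattice directions, and it is
natural to ask how long the lattice vectors must be.

A theorem about almost every list does not settle either matter.  The lists
that can be stored in a computer form a set of measure zero, and all of them
could be exceptions.  We ask for particular lists, short and of low precision,
together with a bound on their distortion.

\subsection{What is already known}

\begin{itemize}[leftmargin=*,itemsep=2pt]
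\item \emph{All lists.}  No list of at most $(k-1)\log_2n$ directions
  separates, and $(k-1)n+1$ directions do if any $k$ of them are linearly
  independent \cite[Theorems~4 and~5]{DWTLB}.  The planar upper bound goes back
  to R\'enyi \cite{Renyi}.
\item \emph{Almost every list.}  \MPS{} \cite{MPS} proved that
  $O(\log n\,\log\log n)$ generic directions suffice in the plane.  Lester and
  S{\o}rensen \cite{LS26}, using lemmas of Hair and Sahai \cite{HS26}, obtained
  $O(k\log n\,\log\log n)$ in $\R^k$.  These proofs avoid the zeros of a huge
  family of determinants.  One can do so with algebraically independent
  coordinates, or with random integers, for which the union bound of
  \cite{HS26} requires about $kn\log n$ bits per coordinate.
\item \emph{Lattice directions.}  Alpers \cite{Alp26} recently showed that, for
  large $n$, X-rays in any $(3+\varepsilon)\sqrt n$ distinct directions
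  determine every lattice set of $n$ points.  Some lists of $m$ lattice
  directions in the plane fail on $O(m^{3+\varepsilon})$ points \cite{AL15}, so
  a polylogarithmic bound must depend on the choice of directions.
\item \emph{Distortion.}  Dym, Wellershoff, Tsoukanis, Levy and Balan
  \cite{DWTLB} obtained distortion about $n^2$ with about $kn^2$ directions, up
  to logarithmic factors.  They also showed that the distortion is always at
  least of order $\sqrt n$.  We know of no earlier upper bound for $o(n)$
  directions.
\end{itemize}
The last two open questions of \cite{LS26} ask for a simple explicit list of
$O(k\polylog n)$ directions that separates, a problem that goes back to
\cite[Section~5]{MPS}, and for the distortion with that many directions.  We
answer the first and give a quasi-polynomial upper bound for the second in each
fixed dimension.

\subsection{What we will show}

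Throughout, $\log$ means $\log_2$, all implied constants are absolute, and
\[
  h:=\lceil\log(2n)\rceil,\qquad q:=kh,\qquad M:=kh\,\min\{h,\;k\log h\}.
\]
Thus $h\ge2$ and $q\le M\le q^2$.  Let $p_j$ be the $j$-th odd prime.  All our
lists have the form
\begin{equation}
\label{eq:list}
  d_j=(1,\lambda_j,\lambda_j^2,\dots,\lambda_j^{k-1}),\qquad
  \lambda_j=p_j\,2^{e_j}\qquad(j=1,\dots,m),
\end{equation}
and differ only in the nonnegative integers $e_j$, the \emph{exponents}.

\paragraph{Upper bounds.}  The simplest choice does not depend on $n$.

\begin{theorem}[One explicit sequence]
\label{thm:simple}
There is an absolute constant $C$ such that the list \eqref{eq:list} with
$e_j=j^2$ and $m=Cq^2$ separates multisets of size $n$.  Its coordinates have
$O(kq^4)$ bits, and its distortion is at most $2^{O(q^5)}$.
\end{theorem}

For example, the first $O(\log^2n)$ of the directions
$(1,3\cdot2^1)$, $(1,5\cdot2^4)$, $(1,7\cdot2^9)$, $(1,11\cdot2^{16}),\dots$
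determine any $n$ points in the plane.  Less regular exponents shorten the list.

\begin{theorem}[Shorter lists]
\label{thm:short}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For each integer $g$ with $1\le g\le\log q$, the explicit exponents
  \eqref{eq:explicit} give a list of $O(q^{1+1/g}+M)$ directions whose
  coordinates have $q^{O(g)}$ bits and whose distortion is at most
  $2^{q^{O(g)}}$.
\item Exponents drawn at random as in Lemma~\ref{lem:exponents}(c) give a list
  of $O(M)$ directions whose coordinates have $q^{O(1)}$ bits and whose
  distortion, with probability at least $1-2^{-q}$, is at most $2^{q^{O(1)}}$.
\end{enumerate}
\end{theorem}

Taking $g=\lfloor\log q\rfloor$ in (a) gives an explicit list of $O(M)$
directions, and $M=O(k\log^2n)$ for all $k$ and $n$.  For fixed $k$ we have
$M=O(\log n\,\log\log n)$.  So the order that \cite{MPS,LS26} obtain for almost
every list is reached by explicit integer directions.  By (b) it is also
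reached with $\polylog n$ bits and quasi-polynomial distortion.  Fixing $g$ in
(a) gives the same two properties explicitly, with $O(\log^{1+1/g}n)$
directions.

The same lists tolerate rounding (Corollary~\ref{cor:round}), and they
determine $n$ weighted points among all positive measures
(Corollary~\ref{cor:measure}).  The results are asymptotic: our constants are
large, and for small $n$ the linear bound is better.

\paragraph{A lower bound.}  The number of bits is optimal up to a power.

\begin{proposition}
\label{prop:bits}
Suppose that $m$ directions, with integer coordinates of absolute value at most
$H$, separate multisets of size $n$.  Then $mH=\Omega(\sqrt n/\log n)$.  In
particular, if $m=n^{o(1)}$ then some coordinate has at least
$(\frac12-o(1))\log n$ bits.
\end{proposition}

\subsection{Method}

As in \cite{MPS}, we join two points by an edge of colour $j$ when their
projections on $d_j$ agree, although we require only approximate agreement.  We
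must show that the resulting graph has small average degree.  The earlier
proofs do so with determinants whose size grows with $n$.  We use instead the
way in which points cluster on a line.  In the plane, an edge of colour $j$
says that $|\Delta x|\approx\lambda_j|\Delta y|$.
\begin{itemize}[leftmargin=*,itemsep=2pt]
\item \emph{Geometry on the line} (Section~\ref{sec:line}).  Call a point
  \emph{heavy} at a given scale if most of the points around it are very close
  to it, and \emph{light} otherwise.  A point is light at only $h$ scales, and
  it sees only $h$ heavy clusters.  In each coordinate, an edge has a light end.
  If the same end is light in both coordinates, then $\lambda_j$ is roughly a
  ratio of two of its light scales.  The factors $2^{e_j}$ make this rare.
\item \emph{Graph theory} (Section~\ref{sec:graphs}).  For every other edge,
  $|\Delta x|$ is the distance from one end to a heavy cluster, and $|\Delta y|$
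  is such a distance from the other end.  Both hold to high relative precision.
  So these edges form a graph on only $O(nh)$ positive numbers, with adjacent
  numbers in ratio close to $\lambda_j$.  The factors $p_j$ force this graph to
  resemble a subgraph of a hypercube, which makes it sparse.
\end{itemize}
Several graph-theoretic tools are standard.  Ball growing is from \cite{Awe}.
Splitting along one colour is the usual way to bound the edges of a subgraph of
a hypercube; Alon, Buci\'c and Sauermann \cite{ABS} use such a bound for
independent distance vectors.  Counting walks with repeated colours is familiar
from work on rainbow cycles, for example \cite{Jan}.

\paragraph{Organisation.}  Section~\ref{sec:prelim} reduces the distortion
bound to a bound on edges, Theorem~\ref{thm:edges}.  Section~\ref{sec:lower}
proves Proposition~\ref{prop:bits}.  Sections~\ref{sec:line}
and~\ref{sec:graphs} prove Theorem~\ref{thm:edges}, and
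Section~\ref{sec:exponents} deduces Theorems~\ref{thm:simple}
and~\ref{thm:short}.  Section~\ref{sec:open} records what remains open.

\section{Preliminaries}
\label{sec:prelim}

Put $N:=2^h\ge2n$.  A \emph{configuration} is a set $V$ of at most $N$
vertices, each with a position in $\R^k$.  Positions may coincide.  We write
$a=(a_0,\dots,a_{k-1})$ for the position of the vertex $a$.

\begin{definition}[Flat pairs and sparse lists]
\label{def:sparse}
Let $\eta>0$.  A pair $\{a,b\}$ is \emph{$\eta$-flat} for $d$ if
\[
  |d\cdot(a-b)|<\eta\,\norm{a-b}_\infty .
\]
An \emph{$\eta$-flat graph} on $V$ consists of matchings $E_1,\dots,E_m$, not
necessarily perfect, where every pair in $E_j$ is $\eta$-flat for $d_j$.  The
edges of $E_j$ have \emph{colour} $j$.  The list $D$ is \emph{$\eta$-sparse} if
every $\eta$-flat graph on every configuration $V$ has at most $m|V|/8$ edges.
\end{definition}

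\begin{lemma}[Sparse lists are stable]
\label{lem:stable}
Let $D$ be $\eta$-sparse, and let $\Lambda\ge1$ satisfy
$\norm{d_j}_1\le\Lambda$ for all $j$.  Then the distortion of $\Phi_D$ is at
most $\sqrt{kmn}\,\Lambda\,(1+\Lambda/\eta)^h$.
\end{lemma}

\begin{proof}
For multisets $A,B$ of equally many reals, put
$\delta(A,B):=\norm{\sort A-\sort B}_1$.  This is the least total length of a
perfect matching between $A$ and $B$.  It also equals $\int|F_A-F_B|$, where
$F_A(z)$ counts the elements of $A$ that are at most $z$.  Since $F$ is additive,
\begin{equation}
\label{eq:cancel}
  \delta(A',B')\le\delta(A'\uplus A'',B'\uplus B'')+\delta(A'',B'')
\end{equation}
whenever $|A'|=|B'|$ and $|A''|=|B''|$.

We match $X$ with $Y$ in rounds, starting from $X_0=X$ and $Y_0=Y$.  Suppose
that $X_i$ and $Y_i$ have size $n_i\ge1$, and put
$\epsilon_i:=\max_j\delta(\pi_jX_i,\pi_jY_i)$.  Sorting along $d_j$ gives a
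perfect matching between $X_i$ and $Y_i$.  Let $E_j$ consist of its pairs that
are $\eta$-flat for $d_j$.  By sparsity, some $j$ has $|E_j|\le n_i/4$.  Each of
the other pairs $\{a,b\}$ of this matching has
$\norm{a-b}_\infty\le|d_j\cdot(a-b)|/\eta$, so their total length in the norm
$\norm{\cdot}_\infty$ is at most $\epsilon_i/\eta$.  Keep these pairs, and
remove their points to form $X_{i+1}$ and $Y_{i+1}$.  Then $n_{i+1}\le n_i/4$.
By \eqref{eq:cancel}, applied in every direction,
$\epsilon_{i+1}\le(1+\Lambda/\eta)\epsilon_i$.

After at most $h$ rounds we have a bijection $\phi:X\to Y$ with
\[
  \sum_{x\in X}\norm{x-\phi(x)}_\infty
  \le\frac{\epsilon_0}\eta\sum_{i<h}(1+\Lambda/\eta)^i
  \le(1+\Lambda/\eta)^h\epsilon_0 .
\]
Hence $\dist(X,Y)\le\sqrt{kn}\,(1+\Lambda/\eta)^h\norm{\Phi_D(X)-\Phi_D(Y)}_2$.
In the other direction, sorting does not increase Euclidean distances, so
$\norm{\Phi_D(X)-\Phi_D(Y)}_2\le\sqrt m\,\Lambda\dist(X,Y)$.
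\end{proof}

\paragraph{Parameters.}  For a list \eqref{eq:list} with $m\ge2$ we set
\begin{equation}
\label{eq:param}
\begin{gathered}
  T:=24\lceil\log(mN)\rceil,\qquad Q:=p_m^{kT},\qquad
  \theta:=\frac1{50TQ},\qquad \eta:=\theta^3,\\
  G:=\bigl\lceil3\log(1/\eta)+k\log p_m\bigr\rceil .
\end{gathered}
\end{equation}
These do not depend on the exponents.  As $\log p_m=O(\log m)$, we have
$G=O(q\log^2m)$.  We will use freely that $\theta\le1/100$, that
$2k\eta\le\theta$, that $51h\le1/\theta$, and that $-\ln(1-4\theta)\le5\theta$.

\begin{definition}[Ties]
\label{def:ties}
Consider at most $q$ functions $f_u(e)=s_u+r_ue$, with $s_u\in\R$ and
$r_u\in\{0,\dots,k-1\}$.  An index $j$ is a \emph{tie} for them if
$|f_u(e_j)-f_v(e_j)|\le G$ for some $u,v$ with $r_u\ne r_v$.  The \emph{tie
number} $\sigma$ of the exponents is the largest number of ties of such a
family.
\end{definition}

\begin{theorem}[Few flat pairs]
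\label{thm:edges}
Let $D$ be a list \eqref{eq:list} with $m\ge2$ whose exponents have tie number
$\sigma$, and let $\eta$ be as in \eqref{eq:param}.  Every $\eta$-flat graph on
a configuration $V$ has at most $(\sigma+2560M)|V|$ edges.  So $D$ is
$\eta$-sparse if $m\ge8(\sigma+2560M)$.
\end{theorem}

\section{The lower bound}
\label{sec:lower}

This is the usual counting argument; compare \cite{AL15}.

\begin{proof}[Proof of Proposition~\ref{prop:bits}]
Let $s=\lfloor\sqrt n\rfloor$, and consider the subsets of
$\{1,\dots,s\}^2\times\{0\}^{k-2}$.  If two different subsets had the same
projections, they would have the same size, and adding the same points to both
would give two different multisets of size $n$ with the same projections.  So
all $2^{s^2}$ subsets have different lists of projections.  On this grid each
$d_j\cdot x$ takes at most $2Hs$ values, each with multiplicity at most $s^2$.
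Therefore $2^{s^2}\le(s^2+1)^{2mHs}$, that is, $mH\ge s/(2\log(s^2+1))$.
\end{proof}

\section{Upper bounds from geometry on the line}
\label{sec:line}

In this section and the next we fix $D$, $V$ and an $\eta$-flat graph as in
Theorem~\ref{thm:edges}.  For a coordinate $r$, a vertex $a$ and $\rho\ge0$, let
\[
  B_r(a,\rho):=\{b\in V:\ |b_r-a_r|\le\rho\}.
\]

\begin{definition}[Heavy and light]
Let $\rho>0$.  A vertex $b$ is \emph{heavy} at $(r,\rho)$ if
$|B_r(b,\eta\rho)|>\frac12|B_r(b,\rho/\eta)|$, and \emph{light} at $(r,\rho)$
otherwise.
\end{definition}

Heaviness will be used in the following form.
\begin{equation}
\label{eq:heavy}
  \text{If $b$ is heavy at $(r,\rho)$ and }
  S\subseteq B_r(b,\rho/\eta)\setminus B_r(b,\eta\rho),
  \text{ then }|S|<|B_r(b,\eta\rho)|.
\end{equation}

\begin{lemma}[Few light scales]
\label{lem:light}
For each $a$ and $r$ there are at most $h$ positive numbers such that every
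$\rho$ with $a$ light at $(r,\rho)$ is within a factor $1/\eta$ of one of them.
\end{lemma}

\begin{proof}
For $1\le i\le h$ let $R_i$ be the least radius with $|B_r(a,R_i)|\ge2^i$.  We
keep those $R_i$ that exist and are positive.  If $a$ is light at $(r,\rho)$,
choose $i$ with $2^{i-1}\le|B_r(a,\eta\rho)|<2^i$.  Then
$2^i\le|B_r(a,\rho/\eta)|\le N$, so $i\le h$ and $\eta\rho<R_i\le\rho/\eta$.
\end{proof}

\begin{lemma}[Heavy clusters coincide]
\label{lem:coincide}
Let $b$ be heavy at $(r,\rho)$ and $b'$ at $(r,\rho')$, where
$\theta^2\rho'\le\rho\le\rho'$.  If $|b_r-b'_r|\le3\rho'$, then
$|b_r-b'_r|\le2\eta\rho'$.
\end{lemma}

\begin{proof}
Since $\rho/\eta\ge\rho'/\theta\ge4\rho'$, we have
$B_r(b',\eta\rho')\subseteq B_r(b,\rho/\eta)$ and
$B_r(b,\eta\rho)\subseteq B_r(b',\rho'/\eta)$.  If $B_r(b,\eta\rho)$ and
$B_r(b',\eta\rho')$ were disjoint, then by \eqref{eq:heavy} each would be
smaller than the other.  So they meet.
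\end{proof}

\paragraph{Nodes.}  Say that $\rho>0$ is \emph{anchored} at $(a,r)$ if
$\rho=|a_r-b_r|$ for some vertex $b$, the \emph{anchor}, that is heavy at
$(r,\rho)$.

\begin{lemma}[A dichotomy]
\label{lem:dichotomy}
Let $\rho$ be anchored at $(a,r)$ and $\rho'$ at $(a',r)$, where $\rho\le\rho'$
and $|a_r-a'_r|\le2\theta\rho'$.  Then $\rho<\theta^2\rho'$ or
$\rho\ge(1-4\theta)\rho'$.
\end{lemma}

\begin{proof}
Suppose that $\rho\ge\theta^2\rho'$, and let $b,b'$ be the anchors.  Then
$|b_r-b'_r|\le\rho+2\theta\rho'+\rho'\le3\rho'$, so
Lemma~\ref{lem:coincide} gives $|b_r-b'_r|\le2\eta\rho'$.  Hence
$\rho'=|a'_r-b'_r|\le2\theta\rho'+\rho+2\eta\rho'\le\rho+4\theta\rho'$.
\end{proof}

Take $a'=a$.  The lemma shows that ``the ratio lies in
$[\theta^2,\theta^{-2}]$'' is an equivalence relation on the lengths anchored at
$(a,r)$.  A \emph{node} $v$ is a triple consisting of a \emph{base} $a$, a
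coordinate $r(v)=r$, and one of these equivalence classes.  We also call $v$ an
\emph{$r$-node}.  Its \emph{value} $\rho(v)$ is the least length in the class.
Every length $\rho$ in the class satisfies
\begin{equation}
\label{eq:class}
  |\ln\rho-\ln\rho(v)|\le5\theta .
\end{equation}
The \emph{weight} of $v$ is
\[
  w(v):=\frac{|B_r(a,\rho(v)/\theta)|}{|B_r(a,\theta\rho(v))|}.
\]

\begin{lemma}[Few nodes]
\label{lem:nodes}
Every node has $w(v)\ge2$.  For fixed $a$ and $r$, the $r$-nodes with base $a$
satisfy $\sum_v\log w(v)\le h$.  In particular there are at most $kh|V|$ nodes.
\end{lemma}

\begin{proof}
Let $\rho=\rho(v)$ have anchor $b$.  The sets $B_r(a,\theta\rho)$ and
$B_r(b,\eta\rho)$ are disjoint subsets of $B_r(a,\rho/\theta)$, and the first is
the smaller by \eqref{eq:heavy}.  So $w(v)\ge2$.  If $\rho<\rho'$ are the values
of two $r$-nodes with base $a$, then $\rho/\theta<\theta\rho'$.  So the product
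of the weights telescopes to at most $|V|\le2^h$.
\end{proof}

The next lemma concerns nodes with different bases.  It is needed only for the
term $k\log h$ in $M$.

\begin{lemma}[Few values are visible]
\label{lem:visible}
Fix a coordinate $r$, a vertex $z$, a number $W\ge2$ and an integer $t$ with
$2\le t\le3h$.  Call an $r$-node $v$ with base $a$ \emph{visible} from $z$ if
$w(v)\le W$ and $|a_r-z_r|\le8t\rho(v)$.  The numbers $\ln\rho(v)$, for $v$
visible from $z$, can be covered by at most $2W(h+1)$ intervals of length
$10\theta$.
\end{lemma}

\begin{proof}
We omit the subscript $r$ from balls.  For a visible node with base $a$ and
value $\rho$, call $B(a,\theta\rho)$ its \emph{core} and
$\lfloor\log|B(z,9t\rho)|\rfloor\in\{0,\dots,h\}$ its \emph{rank}.  We have
\begin{equation}
\label{eq:nest}
  B(a,\theta\rho)\subseteq B(z,9t\rho)\subseteq B(a,17t\rho)
  \subseteq B(a,\rho/\theta).
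\end{equation}
So the core of a node of rank $i$ has at least $2^i/W$ vertices.  All the cores
of rank $i$ lie in one ball about $z$ with fewer than $2^{i+1}$ vertices.  Hence
a maximal family of nodes of rank $i$ with disjoint cores has at most $2W$
members, and every core of rank $i$ meets the core of a member.  It remains to
show that two nodes of the same rank whose cores meet have values whose natural
logarithms differ by at most $5\theta$.

Let their bases be $a,a'$ and their values $\rho\le\rho'$.  Then
$|a_r-a'_r|\le2\theta\rho'$, so by Lemma~\ref{lem:dichotomy} we need only
exclude $\rho<\theta^2\rho'$.  In that case \eqref{eq:nest} gives
\[
  B(z,9t\rho)\subseteq B(a',\,2\theta\rho'+17t\theta^2\rho')
  \subseteq B(a',\rho'/2).
\]
Let $b'$ be an anchor of $\rho'$.  The ball $B(a',\rho'/2)$ lies in
$B(b',\rho'/\eta)$ and misses $B(b',\eta\rho')$.  So $B(b',\eta\rho')$ is
disjoint from $B(z,9t\rho)$ and, by \eqref{eq:heavy}, larger.  Both lie in
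$B(z,9t\rho')$, because $8t+1+\eta\le9t$.  Thus
$|B(z,9t\rho')|>2|B(z,9t\rho)|$, and the ranks differ, a contradiction.
\end{proof}

\paragraph{Two kinds of edge.}  Let $\{a,b\}$ be an edge of colour $j$.  Put
\[
  \rho_r:=|a_r-b_r|,\qquad \tau_r:=\rho_r\lambda_j^r,\qquad
  \tau:=\max_r\tau_r\ge\norm{a-b}_\infty>0 .
\]
Call $r$ \emph{significant} if $\tau_r\ge\eta\tau$.  Flatness gives
$|d_j\cdot(a-b)|<\eta\tau$.  There are at least two significant coordinates,
since otherwise $|d_j\cdot(a-b)|\ge\tau-(k-1)\eta\tau\ge\eta\tau$.  For each
significant $r$, at least one end of the edge is light at $(r,\rho_r)$, since
otherwise Lemma~\ref{lem:coincide} would give $\rho_r\le2\eta\rho_r$.

The edge is \emph{tied} at $a$ if $a$ is light at $(r,\rho_r)$ for two different
significant coordinates $r$.  It is \emph{clean} if it is tied at neither end.

\begin{lemma}[Tied edges]
\label{lem:tied}
At most $\sigma$ edges are tied at any one vertex.
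\end{lemma}

\begin{proof}
Fix $a$.  For each coordinate $r$, and each number $R$ that
Lemma~\ref{lem:light} provides for $a$ and $r$, form the function
$e\mapsto\log R+re$.  This gives at most $q$ functions.  Let an edge of colour
$j$ be tied at $a$ through the coordinates $r\ne r'$.  Then
$|\log\tau_r-\log\tau_{r'}|\le\log(1/\eta)$, and $\rho_r,\rho_{r'}$ are within a
factor $1/\eta$ of corresponding numbers $R,R'$.  As
$\log\tau_r=\log\rho_r+re_j+r\log p_j$, we get
\[
  |(\log R+re_j)-(\log R'+r'e_j)|\le3\log(1/\eta)+k\log p_m\le G .
\]
So $j$ is a tie.  The edges at $a$ have different colours.
\end{proof}

Now let $\{a,b\}$ be clean.  Each significant coordinate has a light end, and
each end is light in at most one significant coordinate.  So there are exactly
two significant coordinates.  We can name them $r$ and $r'$ so that $b$ is heavy
at $(r,\rho_r)$ and $a$ is heavy at $(r',\rho_{r'})$.  Then $\rho_r$ is anchored
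at $(a,r)$ and belongs to a node $u$, while $\rho_{r'}$ is anchored at $(b,r')$
and belongs to a node $v$.

The \emph{node graph} $\Gamma$ has the nodes as its vertices.  For each clean
edge it has one edge $uv$ as above, of the same colour.  Each colour class of
$\Gamma$ is a matching with at most $N$ edges.

The other coordinates contribute at most $(k-2)\eta\tau$ to $d_j\cdot(a-b)$, so
$|\tau_r-\tau_{r'}|\le k\eta\tau$.  One of $\tau_r,\tau_{r'}$ equals $\tau$, and
hence $|\ln\tau_r-\ln\tau_{r'}|\le2k\eta\le\theta$.  With \eqref{eq:class}, every
edge $uv$ of colour $j$ in $\Gamma$ satisfies
\begin{equation}
\label{eq:ratio}
  r(u)\ne r(v),\qquad
  \bigl|\ln\rho(u)-\ln\rho(v)-(r(v)-r(u))\ln\lambda_j\bigr|\le11\theta .
\end{equation}

\section{Upper bounds from graph theory}
\label{sec:graphs}

Let $\gamma=(v_0,\dots,v_s)$ be a walk in $\Gamma$.  Define
$c(\gamma)\in\Z^m$ by letting $c_j(\gamma)$ be the sum of $r(v_i)-r(v_{i-1})$
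over the steps of colour $j$.  If $\gamma$ uses colour $j$ exactly once, then
$c_j(\gamma)\ne0$.  The primes enter only through the next lemma.

\begin{lemma}[Short walks]
\label{lem:walk}
If $\gamma$ has length $s\le T$ and $|\ln\rho(v_0)-\ln\rho(v_s)|\le10\theta$,
then $c(\gamma)=0$.
\end{lemma}

\begin{proof}
Write $c=c(\gamma)$.  Summing \eqref{eq:ratio} along the walk gives
\[
  \Bigl|\ln\prod_j\lambda_j^{c_j}\Bigr|\le(11T+10)\theta<\frac1{2Q}.
\]
Suppose that $c\ne0$.  As $\sum_j|c_j|\le kT$, the product is $2^eA/A'$, where
$e\in\Z$ and $A\ne A'$ are odd positive integers, both at most $Q$.  So it is a
ratio of two different positive integers, one of which is at most $Q$.  Its
natural logarithm therefore has absolute value at least
$\ln(1+1/Q)\ge1/(2Q)$, a contradiction.
\end{proof}

We bound the number of edges of $\Gamma$ in two ways.  The first is better for
large $k$.

\begin{lemma}
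\label{lem:first}
The node graph has at most $5kh^2|V|$ edges.
\end{lemma}

\begin{proof}
\emph{Pieces of small radius.}  Choose a node that is not isolated, and let
$E(i)$ be the number of edges inside the graph ball of radius $i$ about it.
Take the least $i\ge1$ with $E(i+1)\le2E(i)$.  Then $2^{i-1}\le E(i)\le mN$, so
$2i+1\le T$.  At most $E(i+1)-E(i)\le E(i)$ edges leave the ball of radius $i$.
Make this ball a \emph{piece}, delete it, and repeat in the remaining graph
until no edges are left.  The pieces are disjoint and contain at least half of
the edges.

\emph{Coordinates on a piece.}  For a node $v$ of a piece, let
$\psi(v):=c(\gamma)$, where $\gamma$ is a fixed shortest path from the centre to
$v$.  An edge $uv$ of the piece forms, with the paths to $u$ and $v$, a closed
walk of length at most $T$.  By Lemma~\ref{lem:walk}, if its colour is $j$, then
$\psi(v)-\psi(u)$ is nonzero in position $j$ and zero elsewhere.

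\emph{Splitting.}  Suppose that a subset $S$ of a piece spans an edge of colour
$j$.  Then $\psi_j$ is not constant on $S$.  A threshold for $\psi_j$ splits $S$
into nonempty sets $S_1,S_2$, with $|S_1|\le|S_2|$, that are joined only by edges
of colour $j$.  There are at most $\min\{|S_1|,N\}$ such edges.  Pay for them by
charging $\min\{1,N/|S_1|\}$ to each node of $S_1$, and continue in $S_1$ and in
$S_2$ until every edge has been paid for.

The successive sets $S_1$ in which a given node is charged at least halve in
size.  Those of size greater than $N$ cost it at most $2$ in total, and there
are at most $h+1$ others.  So each node is charged at most $h+3$.  By
Lemma~\ref{lem:nodes}, $\Gamma$ has at most $2(h+3)kh|V|\le5kh^2|V|$ edges.
\end{proof}

The second bound uses the positions of the bases as well as the values of the
nodes.  A random walk with large degrees could end at very many values.  But if
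its last move in some coordinate is its longest, the final node is visible from
the start, and few values are available.

\begin{lemma}
\label{lem:degree}
Let $r\ne r'$ be coordinates, let $\kappa$ be an integer with $1\le\kappa\le h$,
and put $t:=\kappa+\lceil\log h\rceil+2$.  Let $\Gamma'$ be a nonempty subgraph
of $\Gamma$ consisting of $r'$-nodes and of $r$-nodes of weight at most
$4^\kappa$.  Then $\Gamma'$ has a node of degree less than $128t$.
\end{lemma}

\begin{proof}
Suppose that all degrees are at least $128t$.  Put $W=4^\kappa$.  Note that
$t\le3h$, so $8t\le T$, and that $4^t\ge16Wh^2\ge16W(h+1)$.

By \eqref{eq:ratio}, $\Gamma'$ is bipartite between its $r$-nodes and its
$r'$-nodes.  Choose an $r$-node $v_0$ with probability proportional to its
degree, and run a simple random walk $v_0,\dots,v_{4t}$.  The $r$-nodes occur at
the even times.  The probability of a given walk is proportional to
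$\prod_{i=1}^{4t-1}(\deg v_i)^{-1}$, so it is unchanged by reversal.  Hence, with
probability at least $\frac12$, the maximum of $\rho(v_i)$ over even $i$ is
attained at some $i\ge2t$.

Suppose that it is.  Each step of the walk moves the base along a clean edge,
whose length in coordinate $r$ belongs to the class of an $r$-node of the walk.
By \eqref{eq:class} that length is at most $2\rho(v_i)$.  So the bases of $v_0$
and $v_i$ differ by at most $8t\rho(v_i)$ in coordinate $r$.  We conclude that
\begin{equation}
\label{eq:half}
  \mathbb P\bigl(\text{$v_i$ is visible from the base of $v_0$ for some even
  $i\in[2t,4t]$}\bigr)\ge\tfrac12 .
\end{equation}

Now fix $v_0$, an even $i\le4t$, and an interval $I$ of length $10\theta$.  We
claim that
\begin{equation}
\label{eq:rare}
  \mathbb P\bigl(\ln\rho(v_i)\in I\mid v_0\bigr)\le2^{-i}.
\end{equation}
We may assume that some walk $\gamma^*$ of length $i$ from $v_0$ ends at a node
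$v$ with $\ln\rho(v)\in I$, and we fix one.  Call a step of the random walk
\emph{stale} if its colour occurs in $\gamma^*$ or at an earlier step.  Each
colour occurs at most once at a node, so, given the past, a step is stale with
probability at most $8t/(128t)=1/16$.

If $\ln\rho(v_i)\in I$, apply Lemma~\ref{lem:walk} to the reverse of $\gamma^*$
followed by $v_0,\dots,v_i$.  No colour occurs exactly once in this walk.  So the
colour of every step that is not stale recurs at a later step, which is stale.
Different steps that are not stale have different colours.  Thus at least $i/2$
of the first $i$ steps are stale, which has probability at most
$2^i\,16^{-i/2}=2^{-i}$.  This proves \eqref{eq:rare}.

By Lemma~\ref{lem:visible} and \eqref{eq:rare}, the probability in
\eqref{eq:half} is at most
\[
  2W(h+1)\sum_{i\ge2t}2^{-i}=4W(h+1)\,4^{-t}\le\tfrac14,
\]
a contradiction.
\end{proof}

\begin{lemma}
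\label{lem:second}
The node graph has at most $2560\,k^2h\log h\,|V|$ edges.
\end{lemma}

\begin{proof}
Write each edge as $uv$ with $w(u)\le w(v)$.  Assign it the type
$(r(u),r(v),\kappa)$, where $\kappa\in\{1,2,4,\dots\}$ is determined by
$\kappa\le\log w(u)<2\kappa$.  By Lemma~\ref{lem:nodes}, such a $\kappa$ exists
and is at most $h$.

Both ends of an edge of type $(r,r',\kappa)$ have $\log w\ge\kappa$.  So, again
by Lemma~\ref{lem:nodes}, the edges of this type meet at most $2h|V|/\kappa$
nodes.  By Lemma~\ref{lem:degree} we can remove these nodes one at a time, losing
fewer than $128(\kappa+\log h+3)$ edges of the type each time.  There are at most
$1+\log h$ values of $\kappa$, and $\sum1/\kappa\le2$.  Hence each ordered pair
$(r,r')$ accounts for at most
\[
  256h|V|\sum_\kappa\Bigl(1+\frac{\log h+3}\kappa\Bigr)
  \le256h|V|\,(3\log h+7)\le2560\,h\log h\,|V|
\]
edges.
\end{proof}

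\begin{proof}[Proof of Theorem~\ref{thm:edges}]
At most $\sigma|V|$ edges are tied at one of their ends
(Lemma~\ref{lem:tied}).  The others correspond to the edges of $\Gamma$, and
Lemmas~\ref{lem:first} and~\ref{lem:second} bound their number by $2560M|V|$.
\end{proof}

\section{Choosing the exponents}
\label{sec:exponents}

It remains to find small exponents with few ties.  Fix $m\ge k$ and put
$L:=qG+1$.  For an integer $g\ge1$, let $P$ be the least prime greater than $m$,
and define
\begin{equation}
\label{eq:explicit}
  e_j:=L\,\omega_j,\qquad
  \omega_j:=\sum_{i=0}^{2g-1}(j^i\bmod P)\,(2gkP)^i .
\end{equation}
The digits of $\omega_j$ are powers of $j$, as in the parity checks of BCH codes.

\begin{lemma}
\label{lem:exponents}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The exponents $e_j=j^2$ have $\sigma\le G+q^2/2$.
\item The exponents \eqref{eq:explicit} have $\sigma\le q^{1+1/g}+q$.
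\item Let $e_j=L\omega_j$, where the $\omega_j$ are independent and uniform in
  $\{1,\dots,R\}$ and $R=kq^6m^3$.  With probability at least $1-R^{-q}$, these
  exponents have $\sigma<3q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $r_u\ne r_v$, then $|f_u(e)-f_v(e)|\le G$ confines $e$ to an interval of
length at most $2G$.  Such an interval contains at most one square $j^2$ with
$j>G$.  There are at most $q^2/2$ pairs $\{u,v\}$.

For (b) and (c), take a family as in Definition~\ref{def:ties}.  By repeating
functions we may assume that it has exactly $q$ members.  Form a multigraph on
them with one edge for each tie $j$, joining a pair $u,v$ that witnesses it.
Consider a cycle of length $\ell$, where $2\le\ell\le q$.  When the inequalities
for its edges are added with signs, the constants $s_u$ cancel.  This leaves
$|\sum_jc_je_j|\le\ell G<L$, where $j$ runs over the edges of the cycle and the
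$c_j$ are differences of the numbers $r_u$.  So
\begin{equation}
\label{eq:cycle}
  \sum_jc_j\omega_j=0,\qquad 0<|c_j|<k .
\end{equation}

(b) Suppose that $\ell\le2g$.  Each sum $\sum_jc_j(j^i\bmod P)$ then has absolute
value less than the base $2gkP$.  By \eqref{eq:cycle} these sums vanish in turn
for $i=0,\dots,2g-1$.  The Vandermonde determinant modulo $P$ now gives
$c_j\equiv0\pmod P$, which is impossible as $P>k$.  So the graph is simple and
has no cycle of length at most $2g$.  If it had more than $q(q^{1/g}+1)$ edges,
it would have a subgraph of minimum degree greater than $q^{1/g}+1$.  In that
subgraph more than $q$ vertices would lie at distance $g$ from any vertex, which
is absurd.

(c) If there are at least $3q$ ties, keep $3q$ of the edges.  There are at most
$k^q(q^2m)^{3q}=R^q$ ways to choose the numbers $r_u$ and the ends and distinct
indices of these edges.  Fix one choice and a spanning forest.  More than $2q$
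edges lie outside the forest, and \eqref{eq:cycle} determines the $\omega_j$ of
each of them from those of the forest.  So this choice occurs with probability
at most $R^{-2q}$, and the union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $m=Cq^2$ with $C\ge2$ an integer.  Then
$G=O(q\log^2m)=O(q^2\log^2C)$.  By Lemma~\ref{lem:exponents}(a) and $M\le q^2$,
we have $m\ge8(\sigma+2560M)$ and $G\le m$ once $C$ is a large enough absolute
constant.  So $D$ is $\eta$-sparse by Theorem~\ref{thm:edges}.  With
$\Lambda=k\lambda_m^{k-1}$ we have $\log\Lambda=O(km^2)=O(kq^4)$, and
$\log(1/\eta)\le G=O(q^2)$.  Lemma~\ref{lem:stable} bounds the logarithm of the
distortion by $O(hkq^4)=O(q^5)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Take $m=\lceil8(q^{1+1/g}+q+2560M)\rceil$ in (a), and
$m=\lceil8(3q+2560M)\rceil$ in (b).  By Lemma~\ref{lem:exponents} and
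Theorem~\ref{thm:edges}, the list is $\eta$-sparse; in (b) this holds with
probability at least $1-2^{-q}$.  In both cases $m=O(q^2)$, so $G$, $L$ and
$\log(1/\eta)$ are $q^{O(1)}$.  In (a) we have $P\le2m$ and
$\omega_j<(2gkP)^{2g}=q^{O(g)}$.  In (b) we have $\omega_j\le R=q^{O(1)}$.  So
$\Lambda=\max_j\norm{d_j}_1$ satisfies $\log\Lambda=q^{O(g)}$ in (a) and
$\log\Lambda=q^{O(1)}$ in (b).  Lemma~\ref{lem:stable} gives the distortion.
\end{proof}

Two further properties follow from sparsity.  In both statements $D$ is one of
the $\eta$-sparse lists just constructed, and $\Lambda=\max_j\norm{d_j}_1$.

\begin{corollary}[Rounding]
\label{cor:round}
Scale each direction of $D$ to unit Euclidean length, and then change each
coordinate by at most $\eta/(2k\Lambda)$.  The new list still separates
multisets of size $n$, and the logarithm of its distortion is
$O(h\log(\Lambda/\eta))$.  So it obeys a distortion bound of the same form as $D$.
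\end{corollary}

\begin{proof}
Undoing the scaling gives directions $d_j'$ with $\norm{d_j'-d_j}_1\le\eta/2$.
A pair that is $\frac\eta2$-flat for $d_j'$ is $\eta$-flat for $d_j$, so the list
of the $d_j'$ is $\frac\eta2$-sparse, and Lemma~\ref{lem:stable} applies to it.
Rescaling the directions by factors in $[1/\Lambda,1]$ changes the distortion by
a factor of at most $\Lambda$.
\end{proof}

\begin{corollary}[Uniqueness among all measures]
\label{cor:measure}
Let $\mu$ be a finite positive measure on $\R^k$ supported on at most $n$
points.  No other positive Borel measure has the same images as $\mu$ under all
the maps $x\mapsto d_j\cdot x$.
\end{corollary}

\begin{proof}
Let $A$ be a set of at most $N$ points.  Arrange the points in each fibre of
$x\mapsto d_j\cdot x$ along a path.  This gives $|A|-|d_j\cdot A|$ flat pairs,
which form two matchings.  By sparsity,
$\sum_j(|A|-|d_j\cdot A|)\le m|A|/4$, so some $j$ has
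$|d_j\cdot A|\ge\frac34|A|$.

Suppose that $\mu'$ has the same images as $\mu$.  Both measures are carried by
the set $S$ of points $x$ such that, for every $j$, $d_j\cdot x$ is the
projection of an atom of $\mu$.  Every subset of $S$ has at most $n$ projected
values in each direction, so $S$ has fewer than $2n$ points.  Let
$A\subseteq S$ be the support of $\mu-\mu'$.  Every value in $d_j\cdot A$ is
taken at least twice, so $|d_j\cdot A|\le\frac12|A|$ for all $j$.  Hence $A$ is
empty.
\end{proof}

\section{Open questions}
\label{sec:open}

\begin{itemize}[leftmargin=*,itemsep=2pt]
\item Can $\polylog n$ directions in the plane have distortion polynomial in
  $n$?  Our bound is quasi-polynomial, and it is far from the lower bound
  $\sqrt n$ of \cite{DWTLB}.
\item Our bounds on the logarithm of the distortion grow at least polynomially
  with $k$.  Can the distortion itself be made polynomial in $k$, with
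  $O(k\polylog n)$ directions?
\item Do $O(k\log n)$ directions with $(k\log n)^{O(1)}$ bits suffice?  In the
  plane, the extra factor $\log\log n$ in Theorem~\ref{thm:short}(b) comes from
  Lemma~\ref{lem:second}.
\item Do $\polylog n$ directions drawn uniformly from the circle have
  quasi-polynomial distortion?  Our proof needs slopes of very different sizes.
  For the same reason it says nothing about the directions $(1,1),\dots,(1,m)$
  of Holub's question \cite{MPS}, for which Proposition~\ref{prop:bits} already
  forces $m\ge n^{1/4-o(1)}$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABS}
N.~Alon, M.~Buci\'c and L.~Sauermann,
Unit and distinct distances in typical norms,
\emph{Geom. Funct. Anal.} 35 (2025).

\bibitem{Alp26}
A.~Alpers,
A quadratic lower bound for lattice sets not determined by their X-rays,
arXiv:2612.15212 (2026).

\bibitem{AL15}
A.~Alpers and D.~G.~Larman,
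The smallest sets of points not determined by their X-rays,
\emph{Bull. London Math. Soc.} 47 (2015), 171--176.

\bibitem{Awe}
B.~Awerbuch,
Complexity of network synchronization,
\emph{J. ACM} 32 (1985), 804--823.

\bibitem{BHS}
R.~Balan, N.~Haghani and M.~Singh,
Permutation invariant representations with applications to graph deep learning,
arXiv:2203.07546.

\bibitem{DWTLB}
N.~Dym, M.~Wellershoff, E.~Tsoukanis, D.~Levy and R.~Balan,
Quantitative bounds for sorting-based permutation-invariant embeddings,
arXiv:2510.22186.

\bibitem{HS26}
I.~M.~Hair and A.~Sahai,
List recovery for random low-rate linear codes,
arXiv:2605.30101 (2026).

\bibitem{Jan}
O.~Janzer,
Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles,
\emph{Israel J. Math.} 253 (2023).

\bibitem{LS26}
C.~G.~Lester and R.~H.~S{\o}rensen,
How many sorted projections determine any $n$ points in $\R^k$?,
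arXiv:2611.06470 (2026).

\bibitem{MPS}
J.~Matou\v{s}ek, A.~P\v{r}\'{\i}v\v{e}tiv\'{y} and P.~\v{S}kovro\v{n},
How many points can be reconstructed from $k$ projections?,
\emph{SIAM J. Discrete Math.} 22 (2008), 1605--1623.

\bibitem{Renyi}
A.~R\'enyi,
On projections of probability distributions,
\emph{Acta Math. Acad. Sci. Hungar.} 3 (1952), 131--142.

\end{thebibliography}

\end{document}
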